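\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\whD}{\widehat{D}}
\newcommand{\whd}{\widehat{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bd}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\bit}[1]{\textbf{\textit{#1}}}

\begin{document}

\title[External rays under renormalization]{A short proof of the correspondence of external rays under renormalization}
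\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a non-degenerate component of period $k$ and renormalization degree $d$ in the disconnected filled Julia set of a polynomial of degree $D$. Petersen and Zakeri showed that the rays accumulating on $K$ correspond to the rays of the straightened map through a monotone semiconjugacy, which respects accumulation sets and has bounded fibers. We derive this, along with their dimension bound, from one observation: if left and right rays are counted separately, the dynamics on their angles lifts to an increasing bijection.

The fibers have at most $N+2$ points, and at most $N+1$ if $k=1$, where $N$ counts the critical points outside the cycle of $K$. The original statement has $D-d$ in place of $N$. The two numbers differ when several components of the cycle contain critical points, and we show by an example that $N$ cannot then be replaced by $D-d$.
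\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the results of Petersen and Zakeri \cite[Theorems A, B, C]{PZ} on the external rays of a periodic component of a disconnected Julia set.

Throughout, $P$ is a monic polynomial of degree $D\geq 3$ with disconnected filled Julia set $K_P$, and $K$ is a component of $K_P$ of period $k$ with more than one point. Put $K_i:=P^{\circ i}(K)$, with $i$ taken modulo $k$, and let $d_i-1$ be the number of critical points of $P$ in $K_i$, counted with multiplicity. Near $K$ the iterate $P^{\circ k}$ is polynomial-like of degree $d=d_0\cdots d_{k-1}\geq 2$. The number of critical points outside the cycle is
$$
N:=D-1-\sum_{i=0}^{k-1}(d_i-1)\ \geq 1.
$$
Multiplication by $D$ and by $d$ on $\TT=\RR/\ZZ$ will be written $\whD$ and $\whd$. Let $I=I_K\subset\TT$ consist of the angles of those rays of $P$, smooth or broken, that accumulate on $\bd K$. Each $\theta\in I$ is the angle of just one such ray (Corollary \ref{basic}), which we call $R^P_\theta$.

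\begin{thmx}[The semiconjugacy]\label{A}
The set $I$ is compact, $\whD^{\circ k}(I)=I$, and $\dim_H I\leq \log d/(k\log D)$. There is a continuous monotone surjection $\Pi:I\to\TT$ of degree $1$ with
$$
\Pi\circ\whD^{\circ k}=\whd\circ\Pi .
$$
The maps with these properties are exactly $\Pi+j/(d-1)$, $j\in\ZZ$.
\end{thmx}

Write $\Acc(R)=\ov R\sm R$ for the accumulation set of a ray $R$.

\begin{thmx}[Accumulation sets]\label{B}
Let $\varphi$ be a hybrid conjugacy from a polynomial-like restriction of $P^{\circ k}$ around $K$ to a monic polynomial $Q$ of degree $d$. Then one of the semiconjugacies $\Pi$ in Theorem \ref{A} satisfies
$$
\varphi(\Acc(R^P_\theta))=\Acc(R^Q_{\Pi(\theta)})\qquad\text{for all }\theta\in I.
$$
Thus $R^P_\theta$ lands at $z$ precisely when $R^Q_{\Pi(\theta)}$ lands at $\varphi(z)$.
\end{thmx}

The proof applies to any orientation-preserving topological conjugacy $\varphi$ with $\varphi(K)=K_Q$.

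\begin{thmx}[Size of the fibers]\label{C}
Every fiber of $\Pi$ has at most $N+2$ points. If $k=1$, every fiber has at most $N+1=D-d+1$ points.
\end{thmx}

In \cite{PZ} the first bound is stated as $D-d+2$, and $D-d$ enters the proof as the number of critical points outside the cycle (see \S 6.3 there; we refer to the arXiv version). We have $N=D-d$ when only one of the $K_i$ contains critical points. In the other cases $N>D-d$, and the statement needs the above correction, even under the condition $d<D$ of \cite{PZ}:

\begin{thmx}[A cycle with two critical components]\label{D}
There is an example with $D=7$, $k=2$ and $d=6$ in which a fiber of $\Pi$ has at least $4=D-d+3$ points.
\end{thmx}

The examples of \cite{PZ} which show that the bounds are attained are not revisited here.

Our method is to split each angle $\theta$ into two signed angles $\theta^-<\theta^+$, one for each one-sided limit of rays, whether or not the ray at $\theta$ is broken. Every point of a smooth equipotential then lies on exactly one ray of each sign. As a result, $P^{\circ k}$ acts on the lifted signed angles of $K$ by an increasing \emph{bijection} $f$ with $f(x+1)=f(x)+d$ (\S\ref{sec:basic}). Theorem \ref{A} follows by taking $\lim d^{-n}f^{\circ n}$, and Theorem \ref{B} follows from a scaling relation. Since $f$ collapses nothing, Theorem \ref{C} reduces to a single count on the circle. This replaces the affine structures, the auxiliary conjugacies, and the separate analyses of taut, periodic and preperiodic gaps in \cite{PZ}. No landing theorem, orbit portrait or quasiconformal estimate is used.

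Several ingredients come from earlier work. Left and right rays appear in Goldberg and Milnor \cite{GM} and in Levin and Przytycki \cite{LP}. Comparing rays through non-tangential approach is the idea of \cite[Lemma 2.1]{LP} and of Blokh, Childers, Levin, Oversteegen and Schleicher \cite[\S 6]{BCLOS}. Levin \cite{L} used it to obtain the correspondence for more general renormalizations, with finite fibers but without the valence and dimension bounds. For $k=1$, Blokh, Oversteegen and Timorin \cite{BOT} have shown that the dimension bound is an equality. The formula $\lim d^{-n}f^{\circ n}$ is classical for circle maps (compare \cite{KH}). In \S\ref{sec:C}, the use of the shortest arc in each cycle is Kiwi's idea \cite{K}, on which \cite{PZ} also relies. The count of unlinked critical chords is familiar from critical portraits \cite{BFH}, and such chords are placed in major gaps in \cite{BOT}. The slit surface in \S\ref{sec:D} is borrowed from \cite[\S 7.2]{PZ}.

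\section{Preliminaries}

We use only the standard background recalled below; see \cite{M}, \cite{DH} and \cite[Appendix A]{GM}.

\subsection{Green's function and rays}

Let $G=\lim D^{-n}\log^+|P^{\circ n}|$ be the Green's function of $P$, and let $\mathfrak B_P$ be the B\"ottcher coordinate tangent to the identity at $\infty$. Above any positive potential, $G$ has only finitely many critical points. A potential $s>0$ is \bit{regular} if $G^{-1}(s)$ contains none of them. In that case $Ds$ is regular too, since $G\circ P=DG$.

The curve $R_\theta(s)=\mathfrak B_P^{-1}(e^{s+2\pi\ii\theta})$, defined for large $s$, continues downward as a field line of $\nabla G$ parametrized by potential, unless it crashes into a critical point of $G$. Only finitely many of these lines crash above a given positive potential. Near a critical point, $G=\text{const.}+\operatorname{Re}u^n$ in a local coordinate $u$, so the lines on either side of a crashing line follow the adjacent descending line. Hence, for every $\theta$, the limits
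\begin{equation}\label{lim}
R^-_\theta(s):=\lim_{\theta'\nearrow\theta}R_{\theta'}(s),\qquad
R^+_\theta(s):=\lim_{\theta'\searrow\theta}R_{\theta'}(s)
\end{equation}
exist uniformly on compact subsets of $]0,+\infty[$. If $R_\theta$ never crashes, both equal the \bit{smooth ray} $R_\theta$. Otherwise they are the two distinct \bit{broken rays} at angle $\theta$. In either case,
\begin{equation}\label{push}
P(R^\pm_\theta(s))=R^\pm_{\whD(\theta)}(Ds).
\end{equation}

\subsection{Signed angles}

Give $\RR^\pm:=\RR\times\{-,+\}$ the lexicographic order and write its elements as $\theta^-<\theta^+$. The quotient $\TT^\pm:=\RR^\pm/\ZZ$ is cyclically ordered. Translations and $\whD$ act on signed angles by keeping the sign. In other arithmetic, such as $y-x$ or a congruence modulo $1$, signs are ignored. For $x=\theta^\pm$ we set $R_x:=R^\pm_\theta$.

Two disjoint subsets of $\TT$ or $\TT^\pm$ are \bit{unlinked} if no two points of one separate two points of the other.

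\subsection{Neighborhoods of the cycle}

For regular $s$, let $V_i(s)$ be the component of $\{G<s\}$ that contains $K_i$. It is a disk, and its boundary $\Ga_i(s)$ is one of the finitely many disjoint analytic Jordan curves making up $G^{-1}(s)$. These disks decrease to $K_i$ as $s\to0$, and $P:V_i(s)\to V_{i+1}(Ds)$ is proper.

Call a regular $s$ \bit{admissible} if, for each $i$, the set $V_i(s)\sm K_i$ contains no critical point of $P$ and no point of $P^{-1}(K_{i+1})$. All small regular potentials are admissible, since $P^{-1}(K_{i+1})$ has finitely many components and $K_i$ is one of them. For admissible $s$, the map
\begin{equation}\label{cover}
P:\ov{V_i(s)}\sm K_i\longrightarrow \ov{V_{i+1}(Ds)}\sm K_{i+1}
\end{equation}
is an unbranched covering. Its degree is $d_i$ by the Riemann--Hurwitz formula.

A hybrid conjugacy $\varphi$ as in Theorem \ref{B} is in particular an orientation-preserving homeomorphism between neighborhoods of $K$ and $K_Q=\varphi(K)$ such that $\varphi\circ P^{\circ k}=Q\circ\varphi$ near $K$. This is all we need to know about it.

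\section{Basic properties of signed angles}\label{sec:basic}

For regular $s$, set
$$
X_i(s):=\{x\in\RR^\pm: R_x(s)\in\Ga_i(s)\},\qquad X_i:=\bigcap_s X_i(s).
$$
Equivalently, $x\in X_i(s)$ when the connected tail $R_x(]0,s[)$ meets, and hence lies in, $V_i(s)$. So the sets $X_i(s)$ decrease as $s\to 0$, and $x\in X_i$ if and only if $R_x$ accumulates on $\bd K_i$, in which case $\Acc(R_x)\subset\bd K_i$. In particular, $I$ is the projection of $X:=X_0$ to $\TT$.

Let $\UU_i$ be the universal cover of the annulus $\CC\sm K_i$, and write $z\mapsto z+1$ for its counterclockwise deck generator. The preimage $\wt\Ga_i(s)$ of $\Ga_i(s)$ is a line, which we order so that $z<z+1$. Lift the field lines to curves $\wt R_\theta$ in $\UU_i$, $\theta\in\RR$, depending continuously on $\theta$ at high potentials. Taking the limits \eqref{lim} gives lifts $\wt R_x$ for all $x\in\RR^\pm$, with $\wt R_{x+1}=\wt R_x+1$.

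\begin{lemma}\label{level}
For regular $s$, the map $x\mapsto(\wt R_x(s),\operatorname{sign}x)$ is an increasing bijection from $X_i(s)$ to the lexicographically ordered set $\wt\Ga_i(s)\times\{-,+\}$. The projection of $X_i(s)$ to $\RR$ is closed.
\end{lemma}

\begin{proof}
Outside a discrete set, each $z\in\wt\Ga_i(s)$ ascends to $\infty$ without meeting a critical point of $G$, so $z=\wt R_{\Theta(z)}(s)$ for a unique $\Theta(z)\in\RR$. These ascending lines are disjoint arcs across the strip between $\wt\Ga_i(s)$ and the lift of a high equipotential. Hence $\Theta$ is strictly increasing, and so is the map
$$
(z,-)\mapsto\Theta(z-0)^-,\qquad (z,+)\mapsto\Theta(z+0)^+
$$
defined by its one-sided limits at all $z\in\wt\Ga_i(s)$. By \eqref{lim}, the lifted rays with these two signed angles pass through $z$.

Conversely, suppose $\wt R_{\theta^+}(s)=z\in\wt\Ga_i(s)$. As $\Ga_i(s)$ is open in $G^{-1}(s)$, the point $z'=\wt R_{\theta'}(s)$ lies on $\wt\Ga_i(s)$ for $\theta'$ slightly larger than $\theta$. It satisfies $\Theta(z')=\theta'$, so it decreases to $z$ as $\theta'\searrow\theta$. Thus $\theta=\Theta(z+0)$. The other sign is symmetric, and this proves the first claim. The projection of $X_i(s)$ is the closure of the range of $\Theta$, which proves the second.
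\end{proof}

\begin{corollary}\label{basic}
\mbox{}
\begin{enumerate}
\item[(i)] $I$ is compact and non-empty.
\item[(ii)] If $\theta^-,\theta^+\in X_i$, then $R^-_\theta=R^+_\theta$.
\item[(iii)] The sets $X_0/\ZZ,\dots,X_{k-1}/\ZZ$ are pairwise disjoint and unlinked in $\TT^\pm$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The projections of the $X_0(s)$ to $\TT$ are nested, compact and non-empty. Since there are only two signs, their intersection is $I$.

(ii) The only pairs of consecutive elements of $\wt\Ga_i(s)\times\{-,+\}$ are those of the form $(z,-),(z,+)$. So $R^-_\theta(s)=R^+_\theta(s)$ for all regular $s$, and then for all $s$.

(iii) Disjointness is clear. Fix a regular $s$ for which the disks $\ov{V_i(s)}$ are disjoint. Suppose two points of $X_i/\ZZ$ separate two points of $X_j/\ZZ$, where $i\neq j$, and move each of the four slightly in the direction of its sign. We get four disjoint field lines from $\infty$ which end alternately on $\Ga_i(s)$ and $\Ga_j(s)$. Joining them in pairs across the two disks contradicts the Jordan curve theorem.
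\end{proof}

Fix an admissible potential $s_*$. At this level the covering \eqref{cover} lifts to a homeomorphism $\wt P_i$ between the corresponding parts of $\UU_i$ and $\UU_{i+1}$, with $\wt P_i(z+1)=\wt P_i(z)+d_i$.

\begin{lemma}\label{key}
There is an increasing, sign-preserving bijection $f_i:X_i(s_*)\to X_{i+1}(Ds_*)$ such that $f_i(X_i)=X_{i+1}$ and
\begin{gather*}
f_i(x+1)=f_i(x)+d_i,\qquad f_i(x)\equiv Dx \pmod 1,\\
\wt P_i(\wt R_x(s))=\wt R_{f_i(x)}(Ds)\qquad\text{for } 0<s\leq s_*.
\end{gather*}
\end{lemma}

\begin{proof}
The map $\wt P_i:\wt\Ga_i(s_*)\to\wt\Ga_{i+1}(Ds_*)$ is an increasing bijection. Lemma \ref{level} turns it into an increasing, sign-preserving bijection $f_i$, which satisfies the first relation, and the third for $s=s_*$. By \eqref{push}, the rays $R_{\whD(x)}$ and $R_{f_i(x)}$ pass through the same point of $\Ga_{i+1}(Ds_*)$. They have the same sign, so Lemma \ref{level} gives the second relation. The third then extends to $s<s_*$ by uniqueness of path lifting. Finally, $P$ maps $\Acc(R_x)\subset V_i(s_*)$ onto $\Acc(R_{f_i(x)})$. By admissibility, the former lies in $K_i$ if and only if the latter lies in $K_{i+1}$.
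\end{proof}

From now on $\mu:=D^k$. The composition $f:=f_{k-1}\circ\cdots\circ f_0$ is an increasing, sign-preserving bijection of $X$ with
\begin{equation}\label{f}
f(x+1)=f(x)+d,\qquad f(x)\equiv\mu x\pmod 1.
\end{equation}
In particular, $\whD^{\circ k}(I)=I$.

\section{Proof of Theorem \ref{A}}

Compactness and invariance of $I$ were proved above. For the rest we use \eqref{f} and the following remark.

\begin{lemma}\label{ext}
Let $u:X\to\RR$ be non-decreasing with dense range. Then $u(x)$ does not depend on the sign of $x$, and $u$ extends to a continuous non-decreasing function on $\RR$ which is constant on each interval disjoint from the projection of $X$.
\end{lemma}

\begin{proof}
For $t\in\RR$, at most two values of $u$ lie strictly between $\sup\{u(x):x<t^-\}$ and $\inf\{u(x):x>t^+\}$. By density these two numbers agree, and their common value defines the extension. It is non-decreasing with dense range, hence continuous.
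\end{proof}

\subsection{Existence of $\Pi$}

The function $f(x)-dx$ is $1$-periodic, and it is bounded because $f$ is monotone. Therefore
$$
\wt\Pi(x):=\lim_{n\to\infty}d^{-n}f^{\circ n}(x)
$$
exists for $x\in X$. It is non-decreasing, and
\begin{equation}\label{Pi}
\wt\Pi(x+1)=\wt\Pi(x)+1,\qquad \wt\Pi\circ f=d\,\wt\Pi .
\end{equation}
Since $f$ is onto, the range of $\wt\Pi$ is invariant under $t\mapsto t/d$ as well as $t\mapsto t\pm1$, so it is dense. By Lemma \ref{ext}, $\wt\Pi$ induces a continuous monotone circle map of degree $1$ which is constant on the closure of each component of $\TT\sm I$. Its restriction $\Pi$ to $I$ is therefore onto $\TT$, and it is a semiconjugacy by \eqref{f} and \eqref{Pi}. The same holds for $\Pi+j/(d-1)$, since rotation by $j/(d-1)$ commutes with $\whd$.

\subsection{Uniqueness of $\Pi$}

Any semiconjugacy as in the theorem lifts to a non-decreasing surjection $\xi:X\to\RR$ with $\xi(x+1)=\xi(x)+1$, for which $\xi\circ f-d\xi$ is integer-valued. Extend $\xi\circ f$ and $d\xi$ by Lemma \ref{ext}. Their difference is continuous and still integer-valued, so it is a constant $j$. The function $\eta:=\xi+j/(d-1)$ satisfies $\eta\circ f=d\eta$, and $\eta(x)-x$ is bounded. Letting $n\to\infty$ in $\eta=d^{-n}\eta\circ f^{\circ n}$ gives $\eta=\wt\Pi$.

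\subsection{Dimension of $I$}

Let $x$ increase through the points of $X$ lying over $[0,1[$. By \eqref{f}, the $(j+1)$-st digit of $x$ in base $\mu$ is $\lfloor\mu f^{\circ j}(x)\rfloor$ modulo $\mu$. This integer part is non-decreasing in $x$ and grows by at most $\mu d^j$ in total. So the string of the first $n$ digits takes at most
$$
1+\mu(1+d+\cdots+d^{n-1})\leq\mu d^n
$$
values. Thus $\mu d^n$ intervals of length $\mu^{-n}$ cover $I$, and $\dim_H I\leq\log d/\log\mu$. \qed

\section{Proof of Theorem \ref{B}}

Let $\HH$ be the lower half-plane. The map $\psi(w):=\mathfrak B_Q^{-1}(e^{2\pi\ii w})$ is a universal covering $\HH\to\CC\sm K_Q$ with $Q(\psi(w))=\psi(dw)$. It sends the vertical half-line below $\tau\in\RR$ to the ray $R^Q_\tau$.

Take a small regular potential $s_1$ and put $s_0:=\mu s_1$. For $n=0,1$, let $\Omega_n\subset\UU_0$ be the preimage of $\ov{V_0(s_n)}\sm K$, a closed connected set. Then $F:=\wt P_{k-1}\circ\cdots\circ\wt P_0$ maps $\Omega_1$ to $\Omega_0$. Since $\varphi$ preserves orientation, it lifts to a continuous map $L:\Omega_0\to\HH$ with $L(z+1)=L(z)+1$. The conjugacy relation says that $L\circ F-dL$ is integer-valued on $\Omega_1$, so it is a constant $j$.

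Set $\tau(x):=\wt\Pi(x)-j/(d-1)$. This is a lift of one of the semiconjugacies of Theorem \ref{A}, and $\tau\circ f-d\tau=j$. By Lemma \ref{key}, the difference
$$
\ve_x(s):=L(\wt R_x(s))-\tau(x)\in\HH\qquad(x\in X,\ 0<s\leq s_0)
$$
obeys the scaling relation
\begin{equation}\label{scale}
\ve_x(s)=\frac1d\,\ve_{f(x)}(\mu s)\qquad (0<s\leq s_1).
\end{equation}

The values $\ve_x(s)$ with $x\in X$ and $s_1\leq s\leq s_0$ lie in a compact set $E\subset\HH$. Indeed, $\ve_{x+1}=\ve_x$, so it is enough to consider $x$ over $[0,1]$. By \eqref{lim}, each angle has a neighborhood over which the arcs $\wt R_x([s_1,s_0])$ stay in a compact part of $\UU_0$, and finitely many such neighborhoods cover $[0,1]$.

Iterating \eqref{scale} now gives
$$
\ve_x(s)\in d^{-n}E\qquad\text{for }\ \mu^{-n}s_1\leq s\leq\mu^{-n}s_0.
$$
Hence $\ve_x(s)\to0$ as $s\to0$. Since dilations are hyperbolic isometries of $\HH$, the hyperbolic distance from $\ve_x(s)$ to $\ii\operatorname{Im}\ve_x(s)$ also stays bounded. It follows that the points
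$$
\varphi(R_x(s))=\psi\big(\tau(x)+\ve_x(s)\big)\qquad\text{and}\qquad \psi\big(\tau(x)+\ii\operatorname{Im}\ve_x(s)\big)
$$
tend to $\bd K_Q$ while remaining a bounded hyperbolic distance apart in $\CC\sm K_Q$. Their Euclidean distance therefore tends to $0$ \cite[Theorem 3.4]{M}. As $\operatorname{Im}\ve_x(s)$ is continuous and tends to $0$, the second point sweeps out a whole tail of $R^Q_{\tau(x)}$. We conclude that $\varphi(\Acc(R_x))=\Acc(R^Q_{\tau(x)})$. \qed

\section{Proof of Theorem \ref{C}}\label{sec:C}

\subsection{Signed fibers}

For $t\in\RR$, let $A_t:=\{x\in X:\wt\Pi(x)=t\}$. This is an order interval of $X$, of length less than $1$, which projects onto the fiber of $\Pi$ over $t$. The map $f$ is a bijection $A_t\to A_{dt}$.

\begin{lemma}\label{fibers}
\mbox{}
\begin{enumerate}
\item[(i)] If $t$ has infinite orbit under $\whd$, then $\#A_t\leq2$.
\item[(ii)] If $d^\ell t=t+j$ with $\ell\geq1$ and $j\in\ZZ$, then $f^{\circ\ell}(x)=x+j$ for all $x\in A_t$. In particular, $A_t$ is finite.
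\end{enumerate}
\end{lemma}

\begin{proof}
Note first that if $\delta_n\to0$ and $\delta_{n+1}\equiv a\delta_n\pmod1$ for an integer $a\geq2$, then eventually $\delta_{n+1}=a\delta_n$, which forces $\delta_n=0$ for large $n$.

(i) Let $x<y$ in $A_t$. The intervals $[f^{\circ n}(x),f^{\circ n}(y)]$ project to disjoint arcs of $\TT$, since the extension of $\Pi$ sends them to distinct points. So their lengths tend to $0$, and by the above remark they eventually vanish. Since $f$ is increasing and preserves signs, $x$ must have sign $-$ and $y$ sign $+$. This leaves no room for a third point.

(ii) The map $g:=f^{\circ\ell}-j$ is an increasing bijection of $A_t$, so its orbits are monotone and bounded. The differences $g^{\circ (n+1)}(x)-g^{\circ n}(x)$ thus tend to $0$, and eventually vanish. As $g$ preserves signs and is injective, $g(x)=x$. Finiteness follows because $\whD^{\circ k\ell}$ has finitely many fixed points.
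\end{proof}

\subsection{Free gaps}

A \bit{gap} of $X_i$ is a pair $J=(a,b)$ of consecutive elements of $X_i$, taken modulo $\ZZ$. We also write $J$ for the open arc $]a,b[$ of $\TT^\pm$. Its length $|J|:=b-a$ lies in $[0,1[$, since $X_i/\ZZ$ is infinite by Theorem \ref{A}. Pairs $(\theta^-,\theta^+)$ in $X_i$ count as gaps of length $0$. By Lemma \ref{key}, $\sigma(J):=(f_i(a),f_i(b))$ is always a gap of $X_{i+1}$, and
\begin{equation}\label{len}
|\sigma(J)|=D|J|-\lfloor D|J|\rfloor .
\end{equation}
Call $J$ \bit{major} if $|J|\geq1/D$, and \bit{free} if it contains no point of $Y:=\bigcup_i X_i/\ZZ$. When $k=1$, all gaps are free.

\begin{lemma}\label{count}
At most $N$ free gaps are images of major gaps under $\sigma$.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_\nu$ be distinct free gaps, with $T_j=\sigma(M_j)$ and $M_j=(a_j,b_j)$ major. Each $T_j$ joins consecutive points of $Y$. So the sets $Y,T_1,\dots,T_\nu$ are pairwise disjoint, and the $T_j$ have distinct midpoints $v_j\in\TT$. Put
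$$
\delta_j:=\frac{|T_j|}{2D},\qquad C_j:=\{a_j+\delta_j,\ b_j-\delta_j\}.
$$
By \eqref{len}, the two points of $C_j$ differ by $\lfloor D|M_j|\rfloor/D\in\,]0,1[$, and $\whD$ sends both to $v_j$. Next, choose points $y_i\in X_{i+1}$, $0\leq i<k$, whose angles in $\TT$ differ from each other and from the $v_j$. Put
$$
B_i:=\{f_i^{-1}(y_i+n):0\leq n<d_i\}.
$$
These points of $X_i$ share a sign and are distinct modulo $\ZZ$, so they give $d_i$ distinct angles, all sent by $\whD$ to the angle of $y_i$. Having distinct images, the sets $C_j$ and $B_i$ project to pairwise disjoint subsets of $\TT$.

We claim that they are pairwise unlinked. Enlarge $X_i/\ZZ$ to a set $Y_i$ by attaching the arcs $]a_j,a_j+\delta_j]$ and $[b_j-\delta_j,b_j[$ for each $M_j$ which is a gap of $X_i$. These two arcs are empty if $\delta_j=0$, and in any case $\whD$ maps them into $T_j$. Since $\whD(Y)\subset Y$, the sets $Y_i$ are still pairwise disjoint. They are also unlinked, because four alternating points could be slid along the attached arcs to contradict Corollary \ref{basic}(iii). So two of our finite sets are unlinked if they lie in different $Y_i$. If they lie in the same $Y_i$, one of them is some $C_j$, and the other avoids the gap $M_j$. The claim follows.

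The convex hulls of these sets therefore cut the unit disk into $1+\nu+\sum_i(d_i-1)$ regions. Each region is bounded by arcs of the circle, of positive total length, and by chords whose endpoints differ by multiples of $1/D$. Going once around its boundary, we see that the total length of these arcs is a multiple of $1/D$. Hence there are at most $D$ regions, that is, $\nu\leq N$.
\end{proof}

\subsection{The valence bound}

Fix $t\in\RR$. Since $N\geq 1$, Lemma \ref{fibers}(i) lets us assume that $t$ is eventually periodic under $\whd$. Then $A_t$ is finite by Lemma \ref{fibers}(ii). Let $J_1,\dots,J_m$ be the gaps of positive length between its consecutive points, so that the fiber of $\Pi$ over $t$ has $m+1$ points. We must show that $m\leq N+1$, and that $m\leq N$ if $k=1$.

By Lemma \ref{fibers}(ii), each $J_j$ is eventually periodic under $\sigma$. Moreover, \emph{the orbits of $J_1,\dots,J_m$ are disjoint}. To see this, suppose $\sigma^{\circ n}(J_j)=\sigma^{\circ n'}(J_l)$ with $n\leq n'$. As the $X_i$ are disjoint, $n\equiv n'\pmod k$, and after increasing both we may take them to be multiples of $k$. If $n<n'$, then $d^{n/k}t$ is fixed by $\whd^{\circ(n'-n)/k}$, and Lemma \ref{fibers}(ii) gives $\sigma^{\circ n'}(J_l)=\sigma^{\circ n}(J_l)$. So in any case $\sigma^{\circ n}(J_j)=\sigma^{\circ n}(J_l)$. Since $f^{\circ n/k}$ maps $A_t$ injectively to a set of length less than $1$, we get $j=l$.

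Now select a gap $T_j$ in the orbit of $J_j$. If the orbit contains a gap of length $0$, take the first one. Otherwise take a shortest gap of its periodic cycle. In both cases $T_j$ is the image of a gap of positive length which is at least as long as $T_j$. By \eqref{len}, that gap is major. In both cases we also have
\begin{equation}\label{short}
|T_j|\leq|\sigma^{\circ n}(J_j)|\qquad\text{for all large }n.
\end{equation}
The $T_j$ are distinct, so for $k=1$ Lemma \ref{count} gives $m\leq N$.

For general $k$, relabel so that $T_m$ is the longest. Suppose $T_j$ is not free for some $j<m$. It then meets some $X_i/\ZZ$, and contains all of it by Corollary \ref{basic}(iii). So every gap of $X_i$ but one lies inside $T_j$, and is strictly shorter than $T_j$ because $X_i/\ZZ$ is infinite. But for large $n\equiv i\pmod k$, both $\sigma^{\circ n}(J_j)$ and $\sigma^{\circ n}(J_m)$ are gaps of $X_i$. They are distinct, and by \eqref{short} neither is shorter than $T_j$. This contradiction shows that $T_1,\dots,T_{m-1}$ are free, and Lemma \ref{count} gives $m-1\leq N$. \qed

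\section{Proof of Theorem \ref{D}}\label{sec:D}

This section is not used in the preceding proofs. It explains the presence of $N$ in Theorem \ref{C}.

\subsection{The combinatorial model}

Multiplication by $7$ interchanges the sets
$$
Z_0:=\tfrac1{48}\{4,11,18,27\}\qquad\text{and}\qquad Z_1:=\tfrac1{48}\{28,29,30,45\},
$$
all of whose points have period $2$. Choose closed arcs $S_2\subset\,]\frac4{48},\frac{11}{48}[$ and $S_3\subset\,]\frac{11}{48},\frac{18}{48}[$ of length $\frac17$. Let $S_1:=[\frac47,1]$, and let $S_0$ be the closure of the rest of $\TT$. Then $Z_i$ lies in the interior of $S_i$ for $i=0,1$, and $7|S_r|=2,3,1,1$ for $r=0,1,2,3$.

Slit the Riemann sphere along the six radii of the unit disk that end at the endpoints of $S_1,S_2,S_3$. For each of these three arcs, glue the clockwise bank of each of its two slits to the counterclockwise bank of the other by a rotation. The sectors over $S_r$ close up into a disk with a center $z_r$, and $z\mapsto z^7$ descends to a branched covering of the sphere by the new surface. It has local degree $7$ at $\infty$, local degree $7|S_r|$ at $z_r$, and three simple critical points at the tips of the slits. By Riemann--Hurwitz, the surface is a sphere. Uniformizing it by a map tangent to the identity at $\infty$, we obtain a monic polynomial $p$ of degree $7$ with zeros $z_0,z_1,z_2,z_3$ of multiplicities $2,3,1,1$. Its other critical points lie on $|p|=1$. For $\theta$ interior to $S_r$, the gradient line of $|p|$ that comes from $\infty$ in the direction $\theta$ runs to $z_r$ without crashing.

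\subsection{Realization}

Let $q$ be the polynomial of degree at most $4$ with $q(z)=z_1+O((z-z_0)^2)$ near $z_0$ and $q(z)=z_0+O((z-z_1)^3)$ near $z_1$. Consider
$$
P:=q+\lambda p\qquad\text{as }\lambda\to+\infty .
$$
A positive dilation conjugates $P$ to a monic polynomial, so external angles are still the directions at $\infty$. On any set $\{|p|\geq\ve\}$ we have $P=\lambda p\,(1+o(1))$ uniformly. At the later points $w$ of an orbit starting there, $\log|P(w)|=\log\lambda+7\log|w|+o(1)$. Summing along the orbit gives
$$
G-\tfrac16\log\lambda-\tfrac17\log|p|\longrightarrow0\qquad\text{uniformly on }\{|p|\geq\ve\}.
$$
The left side is harmonic there, also at $\infty$. So the equipotentials and field lines of $G$ converge to those of $\log|p|$, away from the zeros and critical points of $p$.

Put $s_*:=\frac16\log\lambda-1$. For large $\lambda$ this potential is regular, and $\{G<s_*\}$ consists of four disks $W_r\ni z_r$. For each $\theta$ interior to $S_r$, the line $R_\theta$ enters $W_r$ once $\lambda$ is large. The critical points of $P$ stay bounded, so their potentials are at most $s_*+O(1)<7s_*$. Hence $W:=\{G<7s_*\}$ is a single disk. By Rouch\'e's theorem, $P:W_r\to W$ has degree $7|S_r|$. Thus, for $i=0,1$, the only critical point in $W_i$ is $z_i$, and $P$ interchanges $z_0$ and $z_1$.

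It follows that $P^{\circ2}:W_0\cap P^{-1}(W_1)\to W$ is polynomial-like of degree $6$, and its only critical point $z_0$ is fixed. Its filled Julia set $K$ is therefore connected and non-degenerate. It consists of the points whose orbits visit $W_0,W_1,W_0,\ldots$ in turn. Since $K_P$ avoids the curves $\bd W_r$, the set $K$ is a component of $K_P$, with $k=2$, $d_0=2$, $d_1=3$, and $s_*$ is admissible. The rays with angles in $Z_i$ enter $W_i$, so by \eqref{push} those with angles in $Z_0$ accumulate on $K$. That is, $Z_0\subset I$.

\subsection{A fiber with four points}

Here $X_{i+1}(7s_*)=\RR^\pm$. So the bijection $f_i$ of Lemma \ref{key} skips no values, and it has slope $7$ on each of the intervals making up $X_i(s_*)$. For $x<y$ in $X_i$, this gives
$$
f_i(y)-f_i(x)=7\,\big|X_i(s_*)\cap[x,y]\big| ,
$$
where $|\cdot|$ is Lebesgue measure. For fixed $x,y$ and $\lambda\to+\infty$, the right side tends to $7\,|(S_i+\ZZ)\cap[x,y]|$. The left side is congruent to $7(y-x)$ modulo $1$, so it equals this limit for large $\lambda$.

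Take $x=\frac{27}{48}$ and $y=\frac{66}{48}$, both with sign $+$. The interval $[x,y]$ covers each of $S_1,S_2,S_3$ once, so
$$
f_0(y)-f_0(x)=7\big(\tfrac{39}{48}-\tfrac57\big)=\tfrac{33}{48}.
$$
Thus $[f_0(x),f_0(y)]$ is an integer translate of $[\frac{45}{48},\frac{78}{48}]$. It covers $\TT\sm S_1$ once, so
$$
f(y)-f(x)=7\big(\tfrac{33}{48}-\tfrac47\big)=\tfrac{39}{48}=y-x .
$$
Since $x$ has period $2$, we have $f(x)=x+j$ for an integer $j$, and hence $f(y)=y+j$. By \eqref{Pi}, $\wt\Pi(x)=\wt\Pi(y)=j/(d-1)$. The interval $[x,y]$ contains a lift of each point of $Z_0$, so all four lie in one fiber of $\Pi$. \qed

\end{document}
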